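\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\cone}{{\mathfrak c}}
\newcommand{\face}{{\mathfrak f}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Intermediate sums by exchange of inequalities]{Intermediate Sums on
  Polyhedra: A Proof by Exchange of Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

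\begin{document}

\begin{abstract}
  An intermediate sum adds up the integrals of a function over the lattice
  slices of a polytope that are parallel to a rational subspace~$L$.
  Baldoni, Berline, K\"oppe and Vergne showed that, when $L$ has fixed
  codimension, one can compute in polynomial time the intermediate generating
  function of a simplicial cone and the real Ehrhart quasi-polynomial of a
  simple polytope.  We give a short, self-contained proof of both theorems.
  It repeats a single operation, which exchanges one defining inequality of a
  cone for a new one, always taken from~$L^\perp$.  The Brion--Vergne
  decomposition, on which the original proof rests, is not needed.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $V=\R^d$ carry the lattice $\Lambda=\Z^d$, and let $L\subseteq V$ be a
rational subspace of codimension~$k$.  Write $\Lambda_{V/L}$ for the image of
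$\Lambda$ in~$V/L$.  Following Barvinok \cite{Bar06}, one attaches to a
polytope~$\p$ and a polynomial~$h$ the \emph{intermediate sum}
\[
  S^L(\p,h)=\sum_{x\in\Lambda_{V/L}}\int_{\p\cap(x+L)}h(y)\dd y .
\]
This is a sum over lattice points when $k=d$ and an integral when $k=0$.
Putting $\e^{\la\xi,y\ra}$ in place of $h(y)$ gives the \emph{intermediate
generating function} $S^L(\p)(\xi)$, which is also defined for cones, by
meromorphic continuation.

We give new proofs of the two main results of Baldoni, Berline, K\"oppe and
Vergne \cite{BBKV}.  In both, $k$ is fixed and $d$ is part of the input.
\begin{enumerate}
\item[1.] For a simplicial cone~$\cone$, a formula for $S^L(s+\cone)(\xi)$ that
  is valid for every real vertex~$s$ can be found in polynomial time
  (Theorem~\ref{th:short}).
\item[2.] For a simple polytope~$\p$ given by its vertices, the
  quasi-polynomial $t\mapsto S^L(t\p,h)$ of the real variable $t\ge0$ can be
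  found in polynomial time.  Here $h$ is a power of a linear form, or has fixed
  degree, or depends on a fixed number of linear forms
  (Theorem~\ref{th:ehrhart} and Remark~\ref{rem:weights}).
\end{enumerate}
We also recover their real Ehrhart theorem for arbitrary rational polytopes
(Theorem~\ref{th:real}), which extends a result of Linke \cite{Linke}.  Two
details of the statements in the arXiv version of \cite{BBKV} need correcting;
see Remark~\ref{rem:rational} and the beginning of Section~\ref{s:ehrhart}.

The proof in \cite{BBKV} starts from the Brion--Vergne decomposition
\cite[Theorem~1.2]{BV}.  This is a closed formula, depending on a generic vector
of $V/L$ that has to be constructed, which reduces the problem to cones with a
face parallel to~$L$.  The remaining work is imported from \cite{BBDKV12}: each
generating function is factored, Barvinok's algorithm is run on the projected
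cone, and the Ehrhart coefficients are read from a perturbed series expansion.
The sequel \cite{BBDKV16} uses the same reduction.

Our observation is that the elementary step of Barvinok's algorithm can do the
whole decomposition, provided that cones are described by their inequalities.
The step exchanges one of the $d$ inequalities for a new one, and we always take
the new linear form in~$L^\perp$.  After at most $k$ exchanges, $k$ of the forms
lie in~$L^\perp$.  Further exchanges turn these into a lattice basis, and the
generating function is then a product of geometric series and one-dimensional
integrals.  The exchange identity itself follows by multiplying out two products
that vanish for reasons of sign.  There is no generic vector, no projection or
polarity of cones, and no bookkeeping of lower-dimensional or semi-open cones.
For the Ehrhart coefficients, Lagrange interpolation takes the place of the
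perturbed series.

The ingredients have a history.  The exchange identity is the dual of stellar
subdivision, as used by Barvinok and Pommersheim \cite{BP}.  It appears in
\cite[Proposition~14(b)]{BBKV}, and it is a relative of the cocycle relation for
cones \cite{CDG}.  We derive it from a relation of Varchenko and Gelfand
\cite{VG}.  It is stated in \cite{BBKV} that the Brion--Vergne formula can be
proved by induction on the codimension.  Our first step is an induction of this
kind, and it is short because we never need to know which cones it produces.
Our second step is Barvinok's reduction of the index \cite{Bar94}, a descent
that Ash and Rudolph \cite{AR} had used for modular symbols.  For discrete
sums, Xin and Zhang \cite{XZ} recently gave another polynomial algorithm, based
on averages over roots of unity and Smith normal forms; it too relies on the
theorems of Minkowski and Lenstra.

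We use no result of \cite{BBKV,BBDKV12,BV}, and we do not assume Barvinok's
theorem.  We quote only Minkowski's convex body theorem, the Brianchon--Gram
identity, and the following algorithmic facts.  Gaussian elimination, Hermite
normal forms and linear programming take polynomial time \cite{Sch}, and so
does solving a system of linear inequalities in a fixed number of integer
unknowns \cite{Len}.

\section{Notation and preliminaries}

\subsection{Cones and frames}
The indicator function of a set $A$ is written~$[A]$.  A linear form
$\eta\in V^*$ is \emph{integral} if it takes integer values on~$\Lambda$.  We
write $H(\eta)$ for the indicator function of the closed half-space
$\la\eta,x\ra\ge0$.

A \emph{frame} is a list $\eta=(\eta_1,\dots,\eta_d)$ of linearly independent
integral forms.  It defines the cone $\cone(\eta)$ with
\[
  [\cone(\eta)]=H(\eta_1)\cdots H(\eta_d).
\]
By a \emph{simplicial cone} we mean a cone of this form.  One passes between a
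frame and edge generators by inverting a matrix and clearing denominators.

The integral forms that vanish on $L$ form a lattice $K\subset L^\perp$ of
rank~$k$, which is the dual lattice of~$\Lambda_{V/L}$.  Lebesgue measure on $L$
is normalized so that $\Lambda\cap L$ has covolume~$1$.  Let $\mu$ be the sum of
the Lebesgue measures on the slices $x+L$, for $x\in\Lambda_{V/L}$.  Then
$S^L(\p,h)=\int_\p h\dd\mu$.  The measure $\mu$ is invariant under~$\Lambda$ and
finite on bounded sets.

For $t\in\R$ and a positive integer~$q$, let $\{t\}_q\in[0,q)$ be the remainder
of $t$ modulo~$q$, and put $\{t\}=\{t\}_1$.  The Bernoulli polynomials $B_n$ are
defined by
\begin{equation}\label{eq:T}
  T(r,z)=\frac{z\,\e^{rz}}{1-\e^z}=-\sum_{n\ge0}B_n(r)\frac{z^n}{n!}.
\end{equation}

\subsection{Generating functions}
We construct $S^L$ by a device of Brion, explained for discrete sums in
\cite{BHS}.  For $u\in\Lambda\setminus\{0\}$ put
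$(\Delta_u\phi)(x)=\phi(x)-\phi(x-u)$.  These operators commute.

\begin{definition}
  A bounded Borel function $\phi$ on $V$ is \emph{admissible} if
  $\Delta_{u_1}\cdots\Delta_{u_n}\phi$ has bounded support for some $n\ge0$ and
  some $u_i\in\Lambda\setminus\{0\}$.  Its generating function is the
  meromorphic function
  \begin{equation}\label{eq:def}
    S^L(\phi)(\xi)=
    \frac{\int(\Delta_{u_1}\cdots\Delta_{u_n}\phi)(x)\,\e^{\la\xi,x\ra}\dd\mu(x)}
         {\prod_{i=1}^n\bigl(1-\e^{\la\xi,u_i\ra}\bigr)} .
  \end{equation}
  We write $\phi\equiv\psi$ if some product of operators $\Delta_u$ annihilates
  $\phi-\psi$.
\end{definition}

\begin{lemma}\label{lem:SL}
  The function \eqref{eq:def} does not depend on the choice of the~$u_i$, and it
  is linear in~$\phi$.  It agrees with $\int\phi\,\e^{\la\xi,x\ra}\dd\mu$ on any
  open set of $\xi$ where this integral converges absolutely.  If $\phi$ and
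  $\psi$ are admissible and $\phi\equiv\psi$, then $S^L(\phi)=S^L(\psi)$.
\end{lemma}

\begin{proof}
  By the invariance of~$\mu$, applying $\Delta_u$ to a function multiplies its
  integral against $\e^{\la\xi,x\ra}$ by $1-\e^{\la\xi,u\ra}$, if that integral
  converges absolutely.  This gives the second assertion.  It also shows that
  lengthening the list $u_1,\dots,u_n$ leaves \eqref{eq:def} unchanged.  Any two
  lists can be concatenated, and the other assertions follow.
\end{proof}

Indicator functions of polytopes are admissible, with $n=0$.  So is
$[s+\cone]$, where $s\in V$ and $\cone$ is simplicial with edge generators
$v_i\in\Lambda$, because $\Delta_{v_1}\cdots\Delta_{v_d}[s+\cone]$ is the
indicator function of a parallelepiped.  For these sets we write $S^L(A)$ for
$S^L([A])$.  By Lemma~\ref{lem:SL}, it is the meromorphic continuation of the
convergent sum of integrals, and hence the function studied in \cite{BBKV}.

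Congruences may be added, and they may be translated by any $s\in V$.  A
function that is invariant under a nonzero lattice translation is $\equiv0$.  In
particular,
\begin{equation}\label{eq:few}
  H(\eta_1)\cdots H(\eta_n)\equiv0
  \quad\text{if the $\eta_i$ are integral and $n<d$,}
\end{equation}
since some nonzero lattice vector is annihilated by all the~$\eta_i$.

\section{The generating function of a simplicial affine cone}

\subsection{Where the frame is adapted to the slicing space}
Call a frame \emph{adapted} if $k$ of its members form a basis of the
lattice~$K$.  We number these members $\eta_1,\dots,\eta_k$.

\begin{lemma}\label{lem:adapted}
  Let $\eta$ be an adapted frame.  Take its dual basis and multiply the last
  $d-k$ vectors by positive integers so that they lie in~$\Lambda$.  Call the
  resulting basis $w_1,\dots,w_d$.  Then $\nu=|\det(w_1,\dots,w_d)|$ is an
  integer, and for all $s\in V$,
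  \[
    S^L(s+\cone(\eta))(\xi)=(-1)^{d-k}\,\nu\,\e^{\la\xi,s\ra}\,
    \frac{\prod_{i=1}^kT\bigl(\{-\la\eta_i,s\ra\},\la\xi,w_i\ra\bigr)}
         {\prod_{i=1}^d\la\xi,w_i\ra}.
  \]
\end{lemma}

\begin{proof}
  The vectors $w_{k+1},\dots,w_d$ span~$L$.  The vectors $w_1,\dots,w_k$ project
  to a basis of $\Lambda_{V/L}$, since their images are dual to a basis of~$K$.
  Hence $\nu$ is the index of $\sum_{i>k}\Z w_i$ in $\Lambda\cap L$.  In the
  coordinates $x=\sum y_iw_i$, the measure $\mu$ is counting measure on $\Z^k$
  times $\nu\dd y_{k+1}\cdots\mathrm dy_d$.

  Write $s=\sum s_iw_i$ and $\xi_i=\la\xi,w_i\ra$.  The cone $s+\cone(\eta)$ is
  given by $y_i\ge s_i$ for all~$i$.  When all $\xi_i$ are negative, its
  generating function is therefore
  \[
    \nu\prod_{i\le k}\ \sum_{n\ge\lceil s_i\rceil}\e^{n\xi_i}
      \prod_{i>k}\int_{s_i}^\infty\e^{y\xi_i}\dd y
    =\nu\,\e^{\la\xi,s\ra}\prod_{i\le k}\frac{\e^{\{-s_i\}\xi_i}}{1-\e^{\xi_i}}
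      \prod_{i>k}\frac{-1}{\xi_i}.
  \]
  This is the stated formula, as $s_i=\la\eta_i,s\ra$ for $i\le k$.
\end{proof}

\subsection{Cone decomposition by exchange of inequalities}
Suppose that linear forms satisfy $\sum_ib_i\eta_i=0$, with at least one $b_i$
positive.  Then, at every point of~$V$,
\begin{equation}\label{eq:VG}
  \prod_{b_i>0}\bigl(H(\eta_i)-1\bigr)\prod_{b_i\le0}H(\eta_i)=0 .
\end{equation}
Indeed, at a point $x$ where the product is nonzero, every term
$b_i\la\eta_i,x\ra$ is $\le0$ and those with $b_i>0$ are negative, so the terms
cannot add up to zero.  This is the relation of Varchenko and Gelfand \cite{VG}.
Note that it holds on the bounding hyperplanes as well.

\begin{lemma}[Exchange]\label{lem:exchange}
  Let $\eta$ be a frame, and let $\theta=\sum_{i=1}^da_i\eta_i$ be an integral
  form with at least one $a_i$ positive.  For $a_i\ne0$, let $\eta[i]$ be the
  frame in which $\theta$ replaces~$\eta_i$.  Then
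  \[
    [\cone(\eta)]\equiv\sum_{a_i\ne0}\sgn(a_i)\,[\cone(\eta[i])].
  \]
\end{lemma}

\begin{proof}
  Put $\eta_0=\theta$ and $a_0=-1$, so that $\sum_{i=0}^da_i\eta_i=0$.  Let
  $P=\prod_{i=0}^dH(\eta_i)$, and let $P_i$ be this product without its $i$-th
  factor.  Multiply out \eqref{eq:VG} for $b=a$ and for $b=-a$.  By
  \eqref{eq:few}, we get
  \[
    P\equiv\sum_{a_i>0}P_i\qquad\text{and}\qquad P\equiv\sum_{a_i<0}P_i .
  \]
  Now subtract, noting that $P_0=[\cone(\eta)]$ and that $P_i=[\cone(\eta[i])]$
  for the other indices that occur.
\end{proof}

For any nonzero integral form~$\theta$, the lemma applies to $\theta$ or
to~$-\theta$.  We call this \emph{inserting}~$\theta$.

\begin{proposition}\label{prop:decomp}
  Fix $k$.  Given $L$ and a frame~$\eta$, one can compute in polynomial time
  adapted frames $\eta^\gamma$ and signs $\epsilon^\gamma$ such that
  \[
    [\cone(\eta)]\equiv\sum_\gamma\epsilon^\gamma\,[\cone(\eta^\gamma)].
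  \]
\end{proposition}

\begin{proof}
  If $k=0$, every frame is adapted.  Let $k\ge1$.

  \emph{Step 1: bringing $k$ forms into $L^\perp$.}
  Suppose that exactly $j<k$ members of the frame vanish on~$L$.  The other
  $d-j$ members become linearly dependent when restricted to~$L$, because
  $\dim L=d-k$.  So Gaussian elimination gives a nonzero integer combination
  $\theta$ of these $d-j$ forms that vanishes on~$L$.  Insert~$\theta$.  In each
  new frame, $j+1$ members vanish on~$L$.

  After at most $k$ rounds we have at most $d^k$ frames, each with $k$ members
  in~$L^\perp$.  This is a fixed number of rounds of a polynomial-time
  operation, so the time and the bit sizes are polynomial.

  \emph{Step 2: making them a basis of $K$.}
  Suppose that $\eta_1,\dots,\eta_k\in K$ generate a sublattice of index $D>1$.
  The compact symmetric convex set
  \[
    \Bigl\{\,\sum_{i=1}^ka_i\eta_i:\ |a_i|\le D^{-1/k}\text{ for all }i\,\Bigr\}
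    \subset L^\perp
  \]
  has $2^k$ times the covolume of $K$ as its volume.  By Minkowski's theorem, it
  contains a nonzero $\theta\in K$.  Insert~$\theta$.  This gives at most $k$
  frames.  Each again has $k$ members in~$K$, and their index is
  $|a_i|D\le D^{1-1/k}$.  Repeat until the index is~$1$.

  Let $D_0>1$ be the initial index.  At depth $n$ of the recursion we have
  $\log_2D\le\e^{-n/k}\log_2D_0$, and we continue only if $\log_2D\ge1$.  So the
  depth is at most $1+k\ln\log_2D_0$, and each level contains at most
  $k(\log_2D_0)^{k\ln k}$ frames.  This is polynomial in the input size.  Since
  $|a_i|\le1$, each level multiplies the largest entry of a frame by at
  most~$k$, so the bit sizes remain polynomial.

  To find~$\theta$, compute a basis of $K$ by Hermite normal form, and let
  $z\in\Z^k$ be the coordinates of $\theta$ in this basis.  By Cramer's rule,
  each $Da_i$ is a linear form in $z$ with integer coefficients.  By symmetry,
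  for some $j\le k$ the system
  \[
    z_j\ge1,\qquad |Da_i|\le\lfloor D^{1-1/k}\rfloor\quad(i=1,\dots,k)
  \]
  has an integer solution.  It has $k$ unknowns, so Lenstra's algorithm
  \cite{Len} finds one in polynomial time.
\end{proof}

\begin{remark}
  Step~1 produces at most $k!\binom dk$ cones, whereas the Brion--Vergne formula
  has at most $\binom dk$ terms.  So dispensing with that formula costs a factor
  $k!$ in this bound, which is a constant here.
\end{remark}

\subsection{The short formula}
From now on, rational numbers are encoded in binary unless we say otherwise.

\begin{theorem}[{\cite[Theorem~24]{BBKV}}]\label{th:short}
  For each fixed $k\ge0$, the following task can be carried out in polynomial
  time.

  \smallskip\noindent Input:
  \begin{enumerate}
  \item[\rm(I$_1$)] the dimension $d$, in unary;
  \item[\rm(I$_2$)] edge generators $v_1,\dots,v_d\in\Z^d$ of a simplicial
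    cone~$\cone$;
  \item[\rm(I$_3$)] a rational basis of a subspace $L$ of codimension~$k$.
  \end{enumerate}
  Output:
  \begin{enumerate}
  \item[\rm(O$_1$)] a finite set $\Gamma$ and integers $\alpha^\gamma$, for
    $\gamma\in\Gamma$;
  \item[\rm(O$_2$)] for each $\gamma$, a basis $w^\gamma_1,\dots,w^\gamma_d$ of
    $\Q^d$ whose last $d-k$ vectors lie in $\Z^d\cap L$, and whose dual basis
    begins with $k$ integral forms $\eta^\gamma_1,\dots,\eta^\gamma_k$.
  \end{enumerate}
  For all $s\in\R^d$, the output satisfies the identity of meromorphic functions
  \begin{equation}\label{eq:short}
    S^L(s+\cone)(\xi)=\e^{\la\xi,s\ra}\sum_{\gamma\in\Gamma}\alpha^\gamma\,
    \frac{\prod_{i=1}^kT\bigl(\{-\la\eta^\gamma_i,s\ra\},\la\xi,w^\gamma_i\ra\bigr)}
         {\prod_{i=1}^d\la\xi,w^\gamma_i\ra}.
  \end{equation}
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{prop:decomp} to a frame of~$\cone$, and translate the
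  congruence by~$s$.  By Lemma~\ref{lem:SL},
  $S^L(s+\cone)=\sum_\gamma\epsilon^\gamma S^L(s+\cone(\eta^\gamma))$.
  Lemma~\ref{lem:adapted} evaluates each term, and its data come from inverting
  a matrix and computing a determinant.
\end{proof}

\begin{example}\label{ex:quadrant}
  Let $\cone\subset\R^2$ be the quadrant with frame $(x_1,x_2)$, and let
  $L=\R(1,2)$.  Inserting $\theta=2x_1-x_2$ gives
  $[\cone]\equiv[\cone(\theta,x_2)]-[\cone(x_1,\theta)]$.  Both frames are
  adapted.  For $s=(s_1,s_2)$ and $r=\{s_2-2s_1\}$, we obtain
  \[
    S^L(s+\cone)(\xi)=\frac{\e^{\la\xi,s\ra}}{\xi_1+2\xi_2}
    \biggl(\frac{\e^{-r\xi_2}}{1-\e^{-\xi_2}}
          -\frac{\e^{r\xi_1/2}}{1-\e^{\xi_1/2}}\biggr).
  \]
\end{example}

\begin{remark}\label{rem:rational}
  The arXiv statement of \cite[Theorem~24]{BBKV} asks that
  $w^\gamma_1,\dots,w^\gamma_k$ also lie in~$\Z^d$.  This is a slip: Example~26
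  there already uses fractional vectors, and they cannot be avoided.  To see
  this, take $s=0$ in Example~\ref{ex:quadrant}, fix a generic~$\xi$, and
  evaluate at $\xi+(2\pi\sqrt{-1}\,n,0)$ for $n\in\Z$.  If all the $w_i^\gamma$
  were in~$\Z^2$, the right side of \eqref{eq:short} would be a rational
  function of~$n$.  But the left side is given by two different rational
  functions for even and for odd~$n$.
\end{remark}

\section{Real Ehrhart quasi-polynomials}\label{s:ehrhart}

We now dilate a rational polytope $\p$ by a real factor $t\ge0$.  This is the
range announced in the introduction of \cite{BBKV}, although Theorem~28 there is
printed with $t\in\R$.  Negative $t$ must be excluded, since $\p=[0,1]$ and
$L=\R$ give $S^L(t\p,1)=|t|$.

Let $\CV$ be the set of vertices of~$\p$.  For each nonempty face~$\face$,
choose a point $x_\face$ in its relative interior, and let $\cone_\face$ be the
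cone of feasible directions of $\p$ at~$x_\face$.  The Brianchon--Gram identity
\cite[Chapter~11]{BR}, applied to $t\p$ for $t>0$, states that
\[
  [t\p]=\sum_\face(-1)^{\dim\face}\,[tx_\face+\cone_\face].
\]
It also holds for $t=0$.  In that case it is unaffected by translating~$\p$, so
we may assume $0\in\p$, and then each set decreases to its value at $t=0$ as
$t\downarrow0$.  If $\dim\face>0$, the cone $\cone_\face$ is invariant under a
nonzero lattice vector parallel to~$\face$.  We thus have Brion's theorem
\cite{Brion} in the form
\begin{equation}\label{eq:brion}
  [t\p]\equiv\sum_{s\in\CV}[ts+\cone_s]\qquad(t\ge0).
\end{equation}

\begin{theorem}[{\cite[Theorem~28]{BBKV}}]\label{th:ehrhart}
  For each fixed $k\ge0$, the following task can be carried out in polynomial
  time.

  \smallskip\noindent Input:
  \begin{enumerate}
  \item[\rm(I$_1$)] the dimension $d$ and an integer $M\ge0$, in unary;
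  \item[\rm(I$_2$)] a rational basis of a subspace $L\subseteq\R^d$ of
    codimension~$k$;
  \item[\rm(I$_3$)] the vertices of a simple rational polytope
    $\p\subset\R^d$;
  \item[\rm(I$_4$)] a linear form $\ell\in\Q^d$.
  \end{enumerate}
  Output:
  \begin{enumerate}
  \item[\rm(O$_1$)] a finite set $\Gamma$, and integers $\zeta_i^\gamma$ and
    $q_i^\gamma>0$ for $\gamma\in\Gamma$, $1\le i\le k$;
  \item[\rm(O$_2$)] polynomials $f^{\gamma,m}\in\Q[r_1,\dots,r_k]$ for
    $\gamma\in\Gamma$, $0\le m\le d+M$.
  \end{enumerate}
  For $h(x)=\la\ell,x\ra^M$ and all real $t\ge0$, the output satisfies
  \begin{equation}\label{eq:ehrhart}
    \begin{gathered}
    S^L(t\p,h)=\sum_{m=0}^{d+M}E_m(t)\,t^m,\\
    E_m(t)=\sum_{\gamma\in\Gamma}f^{\gamma,m}
    \bigl(\{\zeta_1^\gamma t\}_{q_1^\gamma},\dots,
          \{\zeta_k^\gamma t\}_{q_k^\gamma}\bigr).
    \end{gathered}
  \end{equation}
\end{theorem}

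\begin{proof}
  \emph{The vertex cones.}
  For distinct vertices $s$ and~$s'$, the vector $s'-s$ spans an edge of
  $\cone_s$ exactly when it is not a nonnegative combination of the other
  vectors $s''-s$, $s''\in\CV$.  So linear programming finds the edges.  If
  $\dim\p=d$, each $\cone_s$ is simplicial.

  Suppose that $\dim\p=p<d$.  If $L$ is not parallel to a subspace of the affine
  hull of~$\p$, all slices have measure zero and the answer is~$0$.  Otherwise
  $d-p\le k$.  Completing the edges of $\cone_s$ to a basis and dualizing gives
  a frame $\eta$ with
  \[
    [\cone_s]=\prod_{i\le p}H(\eta_i)\prod_{i>p}\bigl(H(\eta_i)+H(-\eta_i)-1\bigr).
  \]
  By \eqref{eq:few}, this is congruent to a sum of at most $2^k$ indicator
  functions of simplicial cones.

  In either case, \eqref{eq:brion} and Theorem~\ref{th:short} give, in
  polynomial time, a formula valid for all $t\ge0$:
  \begin{equation}\label{eq:tp}
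    S^L(t\p)(\xi)=\sum_{\gamma\in\Gamma}\alpha^\gamma\,\e^{t\la\xi,s^\gamma\ra}\,
    \frac{\prod_{i=1}^kT\bigl(r_i^\gamma(t),\la\xi,w_i^\gamma\ra\bigr)}
         {\prod_{i=1}^d\la\xi,w_i^\gamma\ra}.
  \end{equation}
  Here each $s^\gamma$ is a vertex and
  $r_i^\gamma(t)=\{-t\la\eta_i^\gamma,s^\gamma\ra\}$.  Writing
  $-\la\eta_i^\gamma,s^\gamma\ra=\zeta_i^\gamma/q_i^\gamma$, we have
  $r_i^\gamma(t)=\{\zeta_i^\gamma t\}_{q_i^\gamma}/q_i^\gamma$.

  \emph{Regular linear forms.}
  Call $\ell$ \emph{regular} if no $\la\ell,w_i^\gamma\ra$ vanishes.  In this
  case put $\xi=z\ell$ in \eqref{eq:tp} and compare the coefficients of~$z^M$.
  On the left we get $S^L(t\p,h)/M!$.  On the right we use \eqref{eq:T}.  The
  result is \eqref{eq:ehrhart}, with
  \begin{multline*}
    E_m(t)=\frac{(-1)^kM!}{m!}\sum_{\gamma\in\Gamma}
    \frac{\alpha^\gamma\,\la\ell,s^\gamma\ra^m}{\prod_{i=1}^d\la\ell,w_i^\gamma\ra}\\
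    \times\sum_{n_1+\dots+n_k=d+M-m}\ \prod_{i=1}^k
    \frac{\la\ell,w_i^\gamma\ra^{n_i}}{n_i!}\,B_{n_i}\bigl(r_i^\gamma(t)\bigr).
  \end{multline*}
  The inner sum has at most $(d+M+1)^k$ terms.  Each is a product of $k$
  univariate polynomials of degree at most $d+M$, with coefficients of
  polynomial size.  So the $f^{\gamma,m}$ can be written out in polynomial time.

  \emph{Arbitrary linear forms.}
  As in \cite{Bar94}, we use the moment curve, and put
  $\ell(u)=\ell+(u,u^2,\dots,u^d)$.  Each $\la\ell(u),w_i^\gamma\ra$ is a
  nonconstant polynomial in $u$ of degree at most~$d$.  So among the first
  $d^2|\Gamma|+dM+1$ positive integers we can find $u_0,\dots,u_{dM}$, all
  distinct, for which $\ell(u_j)$ is regular.  Since $\la\ell(u),x\ra^M$ has
  degree at most $dM$ in~$u$, Lagrange interpolation at $u=0$ gives
  \[
    \la\ell,x\ra^M=\sum_{j=0}^{dM}
    \Bigl(\prod_{i\ne j}\frac{u_i}{u_i-u_j}\Bigr)\la\ell(u_j),x\ra^M .
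  \]
  As $S^L(t\p,h)$ is linear in~$h$, the regular case completes the proof.
\end{proof}

\begin{remark}\label{rem:weights}
  Other weights reduce to powers of linear forms, as in \cite{BBDKV11}.  Let
  $m=m_1+\dots+m_N$.  Taking the finite difference of order $(m_1,\dots,m_N)$ of
  the polynomial $p\mapsto(\sum p_i\ell_i)^m$ at $p=0$ gives
  \begin{equation}\label{eq:polar}
    \ell_1^{m_1}\cdots\ell_N^{m_N}=\frac1{m!}\sum_{0\le p_i\le m_i}\
    \prod_{i=1}^N(-1)^{m_i-p_i}\binom{m_i}{p_i}\,
    \Bigl(\sum_{i=1}^Np_i\ell_i\Bigr)^m .
  \end{equation}
  The number of terms is at most $(m+1)^N$ and at most~$2^m$.  Hence
  Theorem~\ref{th:ehrhart} also holds when $h$ has fixed degree, and when $h$ is
  given as a polynomial in a fixed number of linear forms, with its degree in
  unary.
\end{remark}

If no bound on the running time is required, the polytope need not be simple.

\begin{theorem}[{\cite[Theorem~31]{BBKV}}]\label{th:real}
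  Let $\p$ be any rational polytope, $L$ any rational subspace, and $h$ a
  polynomial of degree $M$ with rational coefficients.  Then $S^L(t\p,h)$ has
  the form \eqref{eq:ehrhart} for all real $t\ge0$.  If $q\p$ has its vertices
  in~$\Lambda$, then $q$ is a period of every~$E_m$.  The same holds for real
  coefficients, with $f^{\gamma,m}\in\R[r_1,\dots,r_k]$.
\end{theorem}

\begin{proof}
  Each $[\cone_s]$ is a product of functions $H(\eta_i)$ with $\eta_i$ integral.
  If the $\eta_i$ are linearly dependent, \eqref{eq:VG} expresses this product
  as an integer combination of shorter ones.  By induction and \eqref{eq:few},
  $[\cone_s]$ is congruent to an integer combination of indicator functions of
  simplicial cones.  So a formula \eqref{eq:tp} holds.  The rest of the
  preceding proof then applies to powers of rational linear forms, and by
  \eqref{eq:polar} these span all polynomials.  Finally,
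  $q\la\eta_i^\gamma,s^\gamma\ra$ is an integer, so each $r_i^\gamma$ has
  period~$q$.
\end{proof}

\end{document}
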